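\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Exact Shortest Paths on Dense Graphs with a Near-Linear Number of Qubits Using Adiabatic Quantum Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Ising Hamiltonians whose ground states encode exactly the shortest paths between two vertices of an undirected graph on $V$ vertices, with a qubit count that does not depend on the number of edges. They use $2V-4$ logical qubits for unit weights, $(6\lfloor\log_2W\rfloor+7)V$ for weights in $[1,W]$, and $O(V\log^2V)$ for arbitrary positive weights. Earlier exact formulations need on the order of $V^2$ qubits on dense graphs, and we show that the $3V$-qubit proposal of Padmasola and Chatterjee fails once the endpoints are three or more edges apart. No classical path search is involved: every coefficient is a sum of terms that each read at most two rows of the weight matrix. We prove that any exact formulation of this kind needs $\Omega(V)$ qubits.
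\end{abstract}

\section{Introduction}

In adiabatic quantum computation (AQC), a register of qubits starts in the ground state of a simple Hamiltonian. This Hamiltonian is slowly deformed into one whose ground state encodes the answer to a problem \cite{al}. On a quantum annealer the final Hamiltonian is of Ising type. Equivalently, it is a quadratic unconstrained binary optimization (QUBO) function
\begin{equation}
H(z)=z^{T}Qz+\text{const},\qquad z\in\{0,1\}^N .
\end{equation}
Each variable occupies one logical qubit, so $N$ limits the instances that a machine can hold.

We ask how small $N$ can be for the shortest path problem on an undirected graph with $V$ vertices and $E$ edges. The exact formulations known to us fall into two families, both treated by Krauss and McCollum \cite{km}. One records which vertex occupies each position of the path and uses $\Theta(V^2)$ variables (see also \cite{rqw}). The other has a variable for each edge or arc and uses $\Theta(E)$ variables (see also \cite{jks}). The encodings compared in the recent study \cite{kkp} belong to the same two families. On dense graphs all of them have quadratic size. Binary vertex labels lead to smaller encodings of permutations, but these either need interactions of high order \cite{gkz} or face the additional problem of checking adjacency \cite{fgkn}.

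Padmasola and Chatterjee \cite{pc} proposed a QUBO with one variable per vertex, built directly from the adjacency matrix. They reported that it finds shortest paths with at most $3V$ qubits after embedding. In both of their worked examples the endpoints are at distance two, and we will see that the Hamiltonian fails at every larger distance.

In this paper we prove that $2V-4$ logical qubits suffice for every unweighted graph, and that $O(V\log^2V)$ suffice for every graph with positive real weights. The first bound is optimal up to a constant factor, and the second up to a factor $O(\log^2V)$. Both use the fact that a vertex with many light edges to a shortest path would create a shortcut. This fact is familiar from work on spanners and distance preservers \cite{absks,bod}. Here it is used to bound the number of auxiliary qubits.

Section II sets up the problem and gives the QUBO with $2V-4$ variables. Section III compares it with that of \cite{pc} on a small graph, and Section IV discusses the anneal. Section V treats weighted graphs. Section VI compares the qubit counts and states the lower bound, which is derived in the Appendix. Section VII concludes.

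\section{Methodology}

Let $G$ be a simple undirected graph on $\{1,\dots,V\}$, $V\ge3$, with adjacency matrix $A$ and distinct endpoints $s,t$. The edge weights $w_{uv}$ are real and are scaled to lie in $[1,W]$. We put $w_{uv}=0$ for non-edges. Let $\tau_v=1$ for $v\in\{s,t\}$ and $\tau_v=0$ otherwise, and let $\ell=\lceil\log_2(V+1)\rceil$.

We call a Hamiltonian \emph{exact} if, whenever $s$ and $t$ are connected, its minimum is $\dist(s,t)$, every ground state specifies a shortest path, and every shortest path is specified by a ground state. All our Hamiltonians have the form
\begin{equation}\label{eq:H}
H=C+\Lambda\Pi,\qquad \Lambda=VW,
\end{equation}
where the cost $C$ and the penalty $\Pi$ are quadratic.

\begin{lemma}\label{lem:exact}
Suppose that on every state $C\ge0$ and $\Pi$ is a nonnegative integer. Suppose also that
\begin{itemize}
\item[(a)] each state with $\Pi=0$ specifies a multiset $F$ of edges that contains an $s$--$t$ path, and $C$ is the total weight of $F$;
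\item[(b)] each shortest path equals $F$ for some state with $\Pi=0$.
\end{itemize}
Then $H$ is exact. If $s$ and $t$ are not connected, every energy is at least $\Lambda$.
\end{lemma}

\begin{IEEEproof}
A state with $\Pi\ne0$ has energy at least $\Lambda$. If $s$ and $t$ are not connected, then by (a) there are no other states. If they are connected, (b) gives a state of energy $\dist(s,t)<\Lambda$. By (a), every state with $\Pi=0$ has energy at least $\dist(s,t)$. The weights are positive, so equality holds exactly when $F$ is a shortest path.
\end{IEEEproof}

Shortest paths can be computed in polynomial time, so a qubit count is meaningful only if the classical work that produces $Q$ is restricted. We say that a formulation has \emph{order} $r$ if
\begin{equation}
H_G(z)=\sum_{|U|\le r}h_U\big(z;(w_{uv})_{u\in U,\,1\le v\le V}\big).
\end{equation}
Here $U$ ranges over sets of vertices. The number of variables and the functions $h_U$ may depend on $V,W,s,t$, but not otherwise on $G$. Each term thus reads at most $r$ rows of the weight matrix. Every formulation in this paper has order two.

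\subsection{The QUBO Equation}

Assume for now that $W<3/2$, which includes unit weights. Give each vertex two bits. The bit $x_v$ says whether $v$ is selected, and $b_v$ is a slack bit. Fix $x_s=x_t=b_s=b_t=1$, which leaves $2V-4$ variables. Define
\begin{align}
\rho_v&=\sum_uA_{uv}x_u+\tau_v-2b_v,\\
C&=\sum_{u<v}w_{uv}x_ux_v,\label{eq:C1}\\
\Pi&=\sum_v\big[\rho_v(\rho_v-1)+x_v(\rho_v+1-b_v)\big].\label{eq:P1}
\end{align}
Each $\rho_v$ is affine in the variables and reads one row of $A$. Hence $H$ is a QUBO of order two. Using a product of consecutive integers to save a slack bit is a known device in quadratization \cite{bcr}. The point here is that a single slack bit is enough, however large the degree of $v$.

\begin{theorem}\label{thm:unit}
For $W<3/2$, equations (\ref{eq:H}), (\ref{eq:C1}) and (\ref{eq:P1}) define an exact QUBO on $2V-4$ variables. When $s$ and $t$ are connected, its ground states are in one-to-one correspondence with the shortest paths.
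\end{theorem}

\begin{IEEEproof}
Let $d_v=\sum_uA_{uv}x_u$ be the number of selected neighbors of $v$. The term of $v$ in (\ref{eq:P1}) equals
\[
\begin{cases}
\rho_v(\rho_v-1)&\text{if }x_v=0,\\
\rho_v^2+1-b_v&\text{if }x_v=1.
\end{cases}
\]
Both expressions are nonnegative integers. The first vanishes exactly when $d_v\in\{2b_v,2b_v+1\}$. The second vanishes exactly when $b_v=1$ and $d_v+\tau_v=2$.

Suppose $\Pi=0$, and let $F$ be the set of edges between selected vertices. In $F$ the vertices $s$ and $t$ have degree one, and all other selected vertices have degree two. So $F$ is an $s$--$t$ path, possibly together with disjoint cycles, and $C$ is its weight. This is condition (a).

Now select the vertices of a shortest path $P$. A chord of $P$ would replace at least two edges by one edge of weight less than $2$, so $P$ has no chord. Thus $d_v+\tau_v=2$ on $P$. Suppose a vertex outside $P$ had four neighbors on $P$. The outer two would be at distance at least $3$ along $P$, yet joined by a path of length at most $2W<3$. So $d_v\le3$ outside $P$. Therefore $b_v=\lfloor(d_v+\tau_v)/2\rfloor$ is a bit for every $v$, and it is the only choice that gives $\Pi=0$. This proves (b) and the uniqueness of the state representing $P$. Lemma~\ref{lem:exact} completes the proof.
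\end{IEEEproof}

\section{Results for Small Graphs}

The Hamiltonian of \cite{pc} has positive parameters $\alpha,\beta,\gamma,\delta$. To a set of $n$ vertices that contains $s$ and $t$ and induces $e$ edges, it assigns the energy
\begin{equation}\label{eq:old}
-\alpha e+\beta n+\gamma\left[\binom n2-e\right]-3\delta .
\end{equation}
The published values are $(\alpha,\beta,\gamma,\delta)=(1,1,2,3)$. A shortest path with $n$ vertices in an unweighted graph has $e=n-1$, so its energy is $(n-1)(n-2)-8$. For $n=3$ this is the value $-6$ reported in \cite{pc}. For $n\ge4$ it is at least $-2$, while the disconnected set $\{s,t\}$ has energy $-5$. Hence no shortest path is a ground state when $\dist(s,t)\ge3$.

Other parameter values do not repair this. Take $s=1$, $t=6$, and the graph formed by the path $1\leftrightarrow2\leftrightarrow3\leftrightarrow6$ and the triangle on $\{1,4,5\}$. The sets $\{1,2,3,6\}$ and $\{1,4,5,6\}$ both have $n=4$ and $e=3$. They therefore have equal energy in (\ref{eq:old}) for all parameters, although only the first connects $s$ to $t$. Table~\ref{tab:small} evaluates both formulas on this graph.

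\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Selected set & Energy in \cite{pc} & Energy in Theorem~\ref{thm:unit}\\
\hline
$\{1,2,3,6\}$ & $-2$ & $3$\\
$\{1,4,5,6\}$ & $-2$ & $3+2\Lambda=15$\\
$\{1,6\}$ & $-5$ & $2\Lambda=12$\\
\hline
\end{tabular}
\caption{Energies obtained by substitution, with $\Lambda=6$ and optimal slack bits. The first row is the shortest path.}
\label{tab:small}
\end{table}

\section{Annealing Time}

An exact QUBO gives an AQC algorithm through the usual interpolation
\begin{equation}
\mathcal H(\lambda)=-(1-\lambda)\sum_{i=1}^N\sigma_i^x+\lambda H,\qquad 0\le\lambda\le1 .
\end{equation}
For $\lambda<1$ the ground state is unique by the Perron--Frobenius theorem. The family is Hermitian and analytic in $\lambda$, so this state extends smoothly to a ground state of $H$ at $\lambda=1$. Kato's adiabatic theorem \cite{kato} applies to a smooth eigenprojection whose eigenvalue meets the others at only finitely many points. The probability of measuring a shortest path therefore tends to one as the annealing time grows. We prove no bound on the time required and claim no speedup over classical algorithms.

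\section{Creating QUBO Models for Weighted Graphs}

With general weights, a shortest path can have many chords, and one vertex can be adjacent to all of it. The cost (\ref{eq:C1}) then charges for edges that the path does not use. We give two remedies. The first groups edges by their weight, and the second by their position in sorted adjacency lists.

\subsection{Weights in a Bounded Range}

Let $L=\lfloor\log_2W\rfloor+1$. For $0\le j<L$, let $G_j$ consist of the edges with $2^j\le w_{uv}<2^{j+1}$, and let $A^{(j)}$ be its adjacency matrix. We split the path into three induced matchings in each $G_j$. Bodwin \cite{bod} uses a similar splitting modulo three for unweighted shortest path trees.

\begin{lemma}\label{lem:match}
Let $e_1,e_2,\dots$ be the edges of a shortest path $P$ that lie in $G_j$, in their order along $P$. For $c\in\{0,1,2\}$, let $S^{jc}$ be the set of endpoints of the edges $e_i$ with $i\equiv c\pmod3$. Then
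\begin{itemize}
\item[(i)] these edges are disjoint, and they are the only edges of $G_j$ inside $S^{jc}$;
\item[(ii)] in $G_j$, every vertex has at most three neighbors in $S^{jc}$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Subpaths of $P$ are shortest paths. Endpoints of two different chosen edges are separated on $P$ by at least two edges of $G_j$, so their distance is at least $2^{j+1}$. They are therefore distinct and not adjacent in $G_j$. This proves (i).

The stretches of $P$ between consecutive vertices of $S^{jc}$ contain alternately one and two edges of $G_j$. Among any four vertices of $S^{jc}$, the outer two are separated by at least three consecutive stretches, and so by at least four edges of $G_j$. Their distance is at least $2^{j+2}$. A common neighbor in $G_j$ would make it smaller, which proves (ii).
\end{IEEEproof}

Introduce bits $x^{jc}_v$ and $b^{jc}_v$ for all $j,c,v$, and one further bit $y_v$ per vertex. Define
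\begin{align}
\rho^{jc}_v&=\sum_uA^{(j)}_{uv}x^{jc}_u-2b^{jc}_v,\\
C&=\sum_{j,c}\sum_{u<v}A^{(j)}_{uv}w_{uv}x^{jc}_ux^{jc}_v,\label{eq:C2}\\
\Pi&=\sum_{j,c,v}\big[\rho^{jc}_v(\rho^{jc}_v-1)+x^{jc}_v(1-\rho^{jc}_v+b^{jc}_v)\big]\nonumber\\
&\quad+\sum_v\Big(\sum_{j,c}x^{jc}_v+\tau_v-2y_v\Big)^2 .\label{eq:P2}
\end{align}

\begin{theorem}\label{thm:range}
For real weights in $[1,W]$, equations (\ref{eq:H}), (\ref{eq:C2}) and (\ref{eq:P2}) define an exact QUBO of order two on $(6\lfloor\log_2W\rfloor+7)V$ variables.
\end{theorem}

\begin{IEEEproof}
There are $(6L+1)V$ variables, and each summand reads at most one row of the weight matrix. Dropping indices, the square bracket in (\ref{eq:P2}) equals $\rho(\rho-1)$ if $x=0$ and $(\rho-1)^2+b$ if $x=1$. So $\Pi$ is a nonnegative integer.

Suppose $\Pi=0$. Then $x^{jc}_v=1$ forces $b^{jc}_v=0$ and $\rho^{jc}_v=1$. The set $\{v:x^{jc}_v=1\}$ thus induces a perfect matching in $G_j$. Let $F$ be the multiset union of these $3L$ matchings. Its weight is $C$, and the degree of $v$ in $F$ is $\sum_{j,c}x^{jc}_v$. By the last sum in (\ref{eq:P2}), this degree is one at $s$ and $t$, and zero or two elsewhere. Hence $F$ contains an $s$--$t$ path, which is condition (a).

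Given a shortest path $P$, let $x^{jc}$ indicate $S^{jc}$ and let $y$ indicate the vertices of $P$. Put $b^{jc}_v=\lfloor\frac12\sum_uA^{(j)}_{uv}x^{jc}_u\rfloor$, which is a bit by Lemma~\ref{lem:match}(ii). The brackets with $x=0$ vanish because $\rho\in\{0,1\}$. By Lemma~\ref{lem:match}(i), those with $x=1$ vanish and $F=P$. The last sum then vanishes as well. This is condition (b).
\end{IEEEproof}

The same construction handles a harder problem. Suppose that we are given forbidden pairs of vertices, and that an \emph{admissible} path may contain at most one vertex of each pair. Finding such a path is NP-hard \cite{gmo}. For undirected graphs, take one layer of literals per clause of a 3-SAT formula, join consecutive layers completely, and forbid complementary literals.

\begin{corollary}
The shortest admissible path problem has an exact QUBO on $O(LV\log V)$ variables.
\end{corollary}

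\begin{IEEEproof}
Replace each $b^{jc}_v$ by a nonnegative integer written in $\ell$ bits, and add $y_uy_v$ to $\Pi$ for each forbidden pair. If $\Pi=0$, then $y$ indicates the vertices covered by $F$, so the path in $F$ is admissible. Conversely, a shortest admissible path is a shortest path in the subgraph induced by its own vertices. Lemma~\ref{lem:match}(i) therefore holds for it, and the longer slack registers make part (ii) unnecessary. The proofs of Theorem~\ref{thm:range} and Lemma~\ref{lem:exact} now apply to admissible paths.
\end{IEEEproof}

\subsection{Arbitrary Weights}

We now remove $W$ from the qubit count. Sort the edges at each vertex by increasing weight, breaking ties by label. Every edge appears in two lists, and its \emph{rank} is the smaller of its two positions. A shortest path has few edges of high rank. Up to the constant, this follows from the neighborhood theorem of Ahmed \emph{et al.} \cite{absks}. We include a short direct proof.

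\begin{lemma}\label{lem:rank}
For each integer $D\ge1$, a shortest $s$--$t$ path has at most $4V/D$ edges of rank at least $D$.
\end{lemma}

\begin{IEEEproof}
Place each vertex $v$ reachable from $s$ at the point $\dist(s,v)$ of the real line. List these vertices from left to right, breaking ties arbitrarily, and mark the point of every $D$-th one. There are at most $V/D$ marks, and any interval holding at least $D$ vertices contains a mark.

The edges of the path become closed intervals with disjoint interiors. At most $2V/D$ of them contain a mark.

Let $[a,b]$ be an edge of rank at least $D$ that contains no mark, and let $h=b-a$ be its weight. Each endpoint has at least $D$ neighbors at distance at most $h$. Hence both $[a-h,b]$ and $[a,b+h]$ contain marks. It follows that $[a,b]$ lies strictly between two consecutive marks $q<q'$ with $q'-q\le3h$. At most two such edges fit strictly between $q$ and $q'$. There are thus at most $2V/D$ edges of this second kind.
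\end{IEEEproof}

So the path uses only $O(V/D)$ of the at most $VD$ edges whose rank lies in $[D,2D)$. We will show that $K$ out of $m$ items can be chosen with about $\sqrt{Km}$ variables, up to logarithms. This quantity is $O(V)$ for every $D$. The construction has three steps.

\subsubsection{Distributing edges among tables}

A \emph{slot} $(u,i)$ is position $i$ in the list of vertex $u$. It is empty if $u$ has fewer than $i$ edges. For $0\le j<\ell$ put
\[
D=2^j,\qquad K=\lfloor4V/D\rfloor,\qquad \Delta=4\ell+3 .
\]
Level $j$ consists of the $VD$ slots with $D\le i<2D$, and it has $2K$ \emph{tables}. Each slot draws $\Delta$ tables of its level, independently and uniformly, and is placed in all of them. This is the expander construction of batch codes \cite{ikos}.

\begin{lemma}\label{lem:hall}
With probability at least $1-2\ell/V^2>0$, the following holds at every level. Any set of at most $K$ slots can be assigned to distinct tables, with each slot assigned to a table that contains it.
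\end{lemma}

\begin{IEEEproof}
Suppose this fails at some level. By Hall's theorem there are $i\le K$ slots whose draws all lie in some set of $i$ tables. Since $2KVD\le8V^2$ and $2^\Delta\ge8V^4$, the probability of this is at most
\[
\sum_{i=1}^{K}(VD)^i(2K)^i\Big(\frac{i}{2K}\Big)^{\Delta i}
\le\sum_{i\ge1}\Big(\frac{8V^2}{2^{\Delta}}\Big)^{i}\le\frac2{V^2}.
\]
Summing over the $\ell$ levels gives the claim.
\end{IEEEproof}

Fix a placement with this property. It depends only on $V$ and serves for all graphs, weights and endpoints.

An \emph{entry} of a table is a triple consisting of a tail, a head and a weight. A slot holding the edge $uv$ contributes the entries $(u,v,w_{uv})$ and $(v,u,w_{uv})$ to each of its tables. An empty slot contributes two null entries $(0,0,0)$. Every table also receives one extra null entry.

\subsubsection{Selecting one entry from each table}

We use the square-root layout known from quadratization \cite{abcg} and from quantum table lookup \cite{lks}. Write a table with $T$ entries as an array with $\lceil\sqrt{T/\ell}\,\rceil$ rows and $\lceil\sqrt{T\ell}\,\rceil$ columns. The order of the slots in the array is fixed in advance, and spare cells are null. Let $\omega_{ik}$ be the weight in cell $(i,k)$. Let $B_{ikn}$, $1\le n\le2\ell$, be the binary digits of its tail and head.

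Rosenberg's penalty \cite{ros},
\[
R(\xi,\eta;\zeta)=\xi\eta-2\xi\zeta-2\eta\zeta+3\zeta,
\]
is a nonnegative integer on bits and vanishes exactly when $\zeta=\xi\eta$. Give the table its own bits $a_i,c_k,g_{in},h_{in},o_n$, the cost
\begin{equation}\label{eq:C3}
\sum_{i,k}\omega_{ik}a_ic_k,
\end{equation}
and the penalty
\begin{align}
&\Big(\sum_ia_i-1\Big)^2+\Big(\sum_kc_k-1\Big)^2\nonumber\\
&+\sum_{i,n}\Big[\Big(g_{in}-\sum_kB_{ikn}c_k\Big)^2+R(a_i,g_{in};h_{in})\Big]\nonumber\\
&+\sum_n\Big(o_n-\sum_ih_{in}\Big)^2 .\label{eq:P3}
\end{align}
This penalty vanishes exactly when $a$ and $c$ select one cell $(i^*,k^*)$ and
\[
g_{in}=B_{ik^*n},\qquad h_{in}=a_ig_{in},\qquad o_n=B_{i^*k^*n}.
\]
Any cell can be selected in this way. The output bits $o_n$ then spell its tail and head, and (\ref{eq:C3}) is its weight. The table uses $O(\sqrt{T\ell}+\ell)$ variables.

\subsubsection{Joining the entries into a path}

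The total number $M$ of tables is at most $\sum_j8V/2^j<16V$. We require the two lists
\begin{equation}\label{eq:lists}
(\mathrm{tail}_1,\dots,\mathrm{tail}_M,t),\quad(\mathrm{head}_1,\dots,\mathrm{head}_M,s)
\end{equation}
to be permutations of each other. Following Friedl \emph{et al.} \cite{fgkn}, we impose this with a switching network. Pad both lists with zeros to the next power of two, $M'=O(V)$. The Bene\v{s} network \cite{benes} on $M'$ wires has $O(M'\log M')$ two-way switches and can realize every permutation.

Let each wire segment carry $\ell$ bits, and identify the inputs and outputs of the network with the two lists. Each switch has a control bit $\kappa$. For each bit position, with inputs $\xi,\eta$ and outputs $\xi',\eta'$, add two bits $\mu,\nu$ and the penalty
\begin{align}
&R(\kappa,\xi;\mu)+R(\kappa,\eta;\nu)\nonumber\\
&+(\xi'-\xi+\mu-\nu)^2+(\eta'-\eta+\nu-\mu)^2 .\label{eq:P4}
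\end{align}
This can be made zero exactly when the switch passes its inputs straight through for $\kappa=0$ and exchanges them for $\kappa=1$. The network can therefore have zero penalty exactly when the lists (\ref{eq:lists}) are permutations of each other. It uses $O(V\ell^2)$ variables.

Let $C$ be the sum of (\ref{eq:C3}) over all tables, and let $\Pi$ be the sum of all penalties (\ref{eq:P3}) and (\ref{eq:P4}).

\begin{theorem}\label{thm:any}
For arbitrary positive real weights, $H=C+\Lambda\Pi$ is an exact QUBO of order two on $O(V\log^2V)$ variables. The implied constant is absolute.
\end{theorem}

\begin{IEEEproof}
By construction $C\ge0$ and $\Pi$ is a nonnegative integer. Suppose $\Pi=0$, and let $F$ be the multiset of selected non-null entries, viewed as arcs. Each is an oriented edge of $G$, and their total weight is $C$. Count the occurrences of a vertex in the two lists (\ref{eq:lists}). Its out-degree minus its in-degree in $F$ is $1$ at $s$, $-1$ at $t$, and $0$ elsewhere. No arc leaves the set of vertices reachable from $s$ in $F$, so these differences have a nonpositive sum over that set. The set must therefore contain $t$. This is condition (a).

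Given a shortest path $P$, represent each of its edges by a slot that attains the rank of the edge. By Lemma~\ref{lem:rank}, each level receives at most its own number $K$ of slots. By Lemma~\ref{lem:hall}, they can be assigned to distinct tables. Each of these tables selects its edge, oriented from $s$ toward $t$, and every other table selects a null entry. Both lists (\ref{eq:lists}) then consist of each vertex of $P$ once, together with zeros. So the remaining bits can be set to give $\Pi=0$. This is condition (b).

At one level, the table sizes add up to at most $2\Delta VD+2K$. By the Cauchy--Schwarz inequality and $2K\le8V/D$,
\begin{align*}
\sum_{\text{tables}}\sqrt{T\ell}&\le\sqrt{2K\ell\,(2\Delta VD+2K)}\\
&\le V\sqrt{16\ell\Delta+64\ell}=O(V\ell).
\end{align*}
The additional $O(\ell)$ variables per table also total $O(V\ell)$. The $\ell$ levels and the network thus use $O(V\ell^2)$ variables.

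Finally, each cell is determined by one fixed row of the weight matrix. After the squares are expanded, each term of $H$ involves at most two cells. So the order is two.
\end{IEEEproof}

\section{Results}

\subsection{Comparison of Qubit Counts}

Table~\ref{tab:all} collects the bounds. On dense graphs the count falls by a factor of order $V$ for weights of bounded ratio, $V/\log V$ for weights of polynomial ratio, and $V/\log^2V$ for arbitrary weights. Edge encodings can still be smaller on very sparse weighted graphs, and they also apply to directed graphs.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Formulation & Weights & Logical qubits\\
\hline
Vertex set \cite{pc} & unit & $V$, not exact\\
Positions \cite{km,rqw,kkp} & positive & $\Theta(V^2)$\\
Edges or arcs \cite{km,jks,kkp} & positive & $\Theta(E)$\\
\hline
Theorem~\ref{thm:unit} & $W<3/2$ & $2V-4$\\
Theorem~\ref{thm:range} & $[1,W]$ & $(6\lfloor\log_2W\rfloor+7)V$\\
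Theorem~\ref{thm:any} & positive & $O(V\log^2V)$\\
\hline
\end{tabular}
\caption{Sizes of QUBO formulations of the shortest path problem.}
\label{tab:all}
\end{table}

Two lower bounds limit further savings. First, suppose that the vertices of the path are to be read from a ground state without consulting the graph, as in \cite{pc} and in Theorem~\ref{thm:unit}. Every subset of the $V-2$ other vertices is the interior of the only $s$--$t$ path of some graph. Hence $N\ge V-2$, and Theorem~\ref{thm:unit} is within a factor of two of the optimum.

The second bound makes no assumption about decoding. It does not even require $H$ to be quadratic.

\begin{theorem}\label{thm:lower}
Let $r\ge1$ and $k=2r+1$. Suppose that a formulation of order $r$ on $N$ binary variables has minimum $\dist(s,t)$ for every unit-weight tree on $V$ vertices. Then
\[
N\ge\frac{2}{4^k}\left\lfloor\frac{V-4}{4k}\right\rfloor-1 .
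\]
\end{theorem}

The proof is in the Appendix. Together with Theorem~\ref{thm:range}, it shows that for fixed $r\ge2$ and fixed $W$, the smallest exact formulation of order $r$ has $\Theta(V)$ variables.

\subsection{Embedding and Hardware Topology}

All counts in Table~\ref{tab:all} are for logical qubits. Our Hamiltonians can be densely coupled, and embedding them in a processor of bounded degree takes more physical qubits.

The same is true of \cite{pc}, where the figure $3V$ refers to physical qubits in the Chimera graph. The energy (\ref{eq:old}) couples every pair of variables except possibly $s$ and $t$. Chimera has maximum degree six, so $3V$ of its qubits span at most $9V$ couplers. This is less than $\binom V2-1$ for all $V\ge20$. The figure $3V$ therefore cannot hold as a general physical count for that Hamiltonian.

\section{Conclusion}

Shortest paths in undirected graphs have exact Ising formulations with a near-linear number of logical qubits, however dense the graph. Two qubits per vertex suffice for unit weights, a constant number for weights of bounded ratio, and $O(\log^2V)$ for arbitrary positive weights. Linear growth is necessary for every exact formulation of bounded order.

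We do not know the best constant for unit weights, or whether $O(V)$ qubits suffice for arbitrary weights. Our shortcut arguments use edges in both directions and do not cover directed graphs. Bounding the spectral gap along the anneal also remains open.

\appendix

We prove Theorem~\ref{thm:lower} using the discrepancy argument of Babai, Nisan and Szegedy \cite{bns}, applied to sums of terms with few inputs as in H{\aa}stad and Goldmann \cite{hg}.

Let $m=\lfloor(V-4)/(4k)\rfloor$. We may assume $m\ge1$. For a binary $m\times k$ matrix $Y$, put
\[
f(Y)=\sum_{i=1}^m\prod_{j=1}^kY_{ij}\bmod2 .
\]

\emph{A tree whose distance determines $f$.}
Take layers $0,\dots,mk$, each with four vertices $(p,q)\in\{0,1\}^2$. Read $Y$ row by row, and let $y$ be its $n$-th bit. Join the vertex $(p,q)$ of layer $n-1$ to the following vertex of layer $n$:
\[
\begin{cases}
(p\oplus qy,\,1)&\text{if $y$ ends a row of $Y$},\\
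(p,\,qy)&\text{otherwise.}
\end{cases}
\]
Let $s$ be the vertex $(0,1)$ of the first layer and $t$ the vertex $(0,1)$ of the last. Join $t$ to the other three vertices of the last layer and to the $V-4(mk+1)$ unused vertices.

Every vertex other than $t$ has been given exactly one edge leading toward $t$, so the result is a tree $G(Y)$. The path from $s$ enters the last layer at $(f(Y),1)$. Hence
\begin{equation}\label{eq:distf}
\dist(s,t)=mk+f(Y).
\end{equation}
Each row of the adjacency matrix depends on at most two bits of $Y$.

\emph{One state serves many inputs.}
For a state $z$, let $p_z(Y)=H_{G(Y)}(z)-mk$ and $S_z=\{Y:p_z(Y)=0\}$. By (\ref{eq:distf}), $\min_zp_z(Y)=f(Y)$. The union of the sets $S_z$ is therefore $f^{-1}(0)$. For uniform $Y$ we have $\mathbb E(-1)^{f}=(1-2^{1-k})^m\ge0$, so $f=0$ with probability at least $1/2$. Thus some $z$ satisfies
\begin{equation}\label{eq:big}
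\Pr[Y\in S_z]\ge2^{-N-1}.
\end{equation}

\emph{Each state serves few inputs.}
The indicator of $S_z$ is the limit, as $T\to\infty$, of the average of $e^{\mathrm i\theta p_z(Y)}$ over $\theta\in[-T,T]$. Since $f=0$ on $S_z$,
\begin{equation}\label{eq:fourier}
\Pr[Y\in S_z]\le\sup_\theta\big|\mathbb E\,(-1)^{f(Y)}e^{\mathrm i\theta p_z(Y)}\big| .
\end{equation}
Each term of $p_z$ depends on at most $2r<k$ bits of $Y$, so it ignores some column. We can therefore write $e^{\mathrm i\theta p_z}=g_1\cdots g_k$, where $|g_j|=1$ and $g_j$ does not depend on column $j$.

Apply the Cauchy--Schwarz inequality once for each column. The $j$-th application removes all copies of $g_j$ and replaces column $j$ by two independent copies. This gives
\[
\big|\mathbb E\,(-1)^fg_1\cdots g_k\big|^{2^k}
\le\mathbb E_{Y,Y'}\prod_{J\subseteq\{1,\dots,k\}}(-1)^{f(Y^J)} ,
\]
where $Y$ and $Y'$ are independent and uniform, and $Y^J$ takes the columns in $J$ from $Y'$ and the rest from $Y$. Modulo two,
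\[
\sum_Jf(Y^J)\equiv\sum_i\prod_j(Y_{ij}+Y'_{ij})\equiv f(Y\oplus Y').
\]
The right side of the inequality is thus $(1-2^{1-k})^m$. Combining this with (\ref{eq:big}) and (\ref{eq:fourier}),
\[
2^{-N-1}\le(1-2^{1-k})^{m/2^k}\le e^{-2m/4^k}\le2^{-2m/4^k}.
\]
Hence $N\ge2m/4^k-1$, as claimed.

\end{document}
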